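\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\xp}{(X,\phi)}

\title{A short proof of Matui's theorems on \\
topological full groups of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Matui determined the normal subgroups of the topological full group of
a Cantor minimal system, and proved that its commutator subgroup is
finitely generated exactly when the system is a subshift.
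We will derive these results from a bubble sort along the orbits and
the simplicity of the finite alternating groups.
The signature will be obtained by counting inversions.
\end{abstract}

\section{Introduction}
Giordano, Putnam and Skau \cite{GPS} proved that a minimal
homeomorphism $\phi$ of the Cantor set $X$ can be recovered, up to flip
conjugacy, from its topological full group $[[\phi]]$.
The algebraic structure of this group was worked out by Matui \cite{M}.
Write $[[\phi]]_0$ for the kernel of the index map, $D(\cdot)$ for the
commutator subgroup, and
\[ K^0\xp \ = \ C(X,\Z)/\{f-f\circ\phi^{-1}:f\in C(X,\Z)\}. \]
His main results \cite[Theorems 4.8, 4.9 and 5.4]{M} are as follows.
\begin{enumerate}
\item The group $D([[\phi]]_0)$ is simple and equal to $D([[\phi]])$.
\item The signature map induces an isomorphism from
$[[\phi]]_0/D([[\phi]]_0)$ to $K^0\xp/2K^0\xp$.
\item The group $D([[\phi]]_0)$ is finitely generated if and only if
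$\xp$ is conjugate to a subshift.
\end{enumerate}

The proofs in \cite{M} go through AF equivalence relations, a
factorization of $[[\phi]]_0$ into two locally finite subgroups, and
a comparison lemma of Glasner and Weiss \cite{GW}.
Bezuglyi and Medynets \cite{BM} reproved simplicity. They combine that
lemma with a decomposition into elements of small support, obtained
from towers and induced maps.
An exposition of the subject is given by Cornulier \cite{C}.
Nekrashevych \cite{N} proved simplicity and finite generation, for
minimal expansive groupoids of germs, of the subgroup generated by
$3$-cycles of clopen sets. To identify this subgroup with the
commutator subgroup he appeals to simplicity theorems of Matui.

The aim of this note is to prove all three statements directly.
We need no Kakutani-Rokhlin partitions, Bratteli diagrams or comparison
of clopen sets. The only theorems we take for granted are the
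simplicity of the alternating groups of degree at least five, and the
existence of an invariant probability measure, which enters the
definition of the index.

The sections are arranged as follows.
Section 2 fixes the notation.
In Section 3 we sort an arbitrary element of $[[\phi]]$ into a power of
$\phi$ by exchanging neighboring points. A single commutator formula
then shows both that the $3$-cycles generate the commutator subgroup
and that this subgroup is simple.
In Section 4 the signature is defined by an explicit formula, and the
second statement is proved.
Section 5 contains the third statement and, for completeness, Matui's
theorem that none of these groups is finitely presented.

The generating sets of Lemma \ref{sort} and Proposition \ref{comm} are
known from \cite{M}; see also \cite[Theorems 1.4 and 1.5]{V}.
Finite permutation groups acting on clopen sets are used throughout
\cite{M,C,N}, and taking commutators with elements of small support is
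the classical way to prove simplicity.
Inversions were used to define a signature for interval exchanges by
Lacourte \cite{L}.
What we have not found in the literature is the sorting argument, the
resulting direct proof of Proposition \ref{comm}, and the formula of
Definition \ref{sgn}.
Section 5 uses known ideas, which are credited there. The gain in that
section is that it now rests only on Sections 3 and 4.

\section{Preliminaries}
Throughout, $\xp$ is a Cantor minimal system. Thus $\phi$ has no
periodic points, and every forward orbit is dense.
Products are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$.

\begin{df}
The topological full group $G=[[\phi]]$ is the group of homeomorphisms
of the form $g(x)=\phi^{n_g(x)}(x)$ with $n_g\in C(X,\Z)$.
For a $\phi$-invariant probability measure $\mu$, the index of $g$ is
$I(g)=\int n_g\,d\mu$. We put $G_0=[[\phi]]_0=\ker I$.
\end{df}
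Here $I:G\to\R$ is a homomorphism, because $n_{gh}=n_g\circ h+n_h$ and
$G$ preserves $\mu$.

Permutations of $\Z$ are related to $G$ in two ways.
First, for $g\in G$ and $x\in X$, the action of $g$ on the orbit of $x$
is described by the permutation
\[ g_x(i) \ = \ i+n_g(\phi^i(x)), \qquad\text{so that}\qquad
g(\phi^i(x)) \ = \ \phi^{g_x(i)}(x). \]
The map $g\mapsto g_x$ is a homomorphism, and it is injective since the
orbit is dense. For fixed $g$ and $i$, the integer $g_x(i)$ is locally
constant in $x$.

Second, let $F\subset\Z$ be finite and let $U$ be a clopen set whose
translates $\phi^i(U)$, $i\in F$, are pairwise disjoint.
For $\pi\in\Sym(F)$, define $\pi_U\in G$ by
\[ \pi_U(\phi^i(y)) \ = \ \phi^{\pi(i)}(y)\qquad(y\in U,\ i\in F), \]
all other points being fixed. Then $\pi\mapsto\pi_U$ is a homomorphism,
and
\begin{equation}\label{cut}
\pi_U \ = \ \pi_{U_1}\cdots\pi_{U_r}
\quad\text{for every clopen partition } U=U_1\sqcup\dots\sqcup U_r.
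\end{equation}
We say that a statement holds \emph{for small $U$} if each point of $X$
has a neighborhood such that the statement holds for all clopen subsets
$U$ of that neighborhood. By compactness, any clopen set can then be
partitioned into finitely many clopen sets satisfying the statement.

\begin{df}
Let $\sigma=(0,1)$ and $\gamma=(-1,0,1)$.
Thus $\sigma_U$ exchanges $U$ and $\phi(U)$, and $\gamma_U$ permutes
$\phi^{-1}(U)$, $U$ and $\phi(U)$ cyclically. These symbols are used
only when the sets being permuted are disjoint.
We let $A$ be the subgroup of $G$ generated by all the $\gamma_U$.
\end{df}
When $F$ is an interval and $U$ is as above, we have
\begin{equation}\label{even}
\pi_U\in A\quad\text{for all }\pi\in\Alt(F).
\end{equation}
Indeed, put $s_i=(i,i+1)$. The group $\Alt(F)$ is generated by the
products $s_is_j=(s_is_{i+1})\cdots(s_{j-1}s_j)$ with $i<j$, and
$(s_{i-1}s_i)_U=\gamma_{\phi^i(U)}$.

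\section{The commutator subgroup}
We begin with the sorting argument. At each step, every point of
maximal displacement is exchanged with its successor, unless the
successor also has maximal displacement.

\begin{lem}\label{sort}
Every $g\in G$ can be written as
$\phi^k\sigma_{U_1}\cdots\sigma_{U_r}$.
Consequently $I(g)=k\in\Z$, and $G_0$ is generated by the $\sigma_U$.
\end{lem}
\begin{proof}
Let $m$ and $M$ be the minimum and the maximum of $n_g$.
We use induction on $M-m$. If $m=M$, then $g=\phi^M$.
Assume $m<M$ and put
\[ E=n_g^{-1}(M),\qquad U=E\setminus\phi^{-1}(E),\qquad h=g\sigma_U. \]
Note that $\phi(U)$ misses $E$, and hence $U$.
For $x\in U$ the value $n_g(\phi(x))$ is not $M$. It is not $M-1$
either, since $g(\phi(x))\neq g(x)$. Therefore both
\[ n_h(x)=n_g(\phi(x))+1\quad\text{and}\quad n_h(\phi(x))=M-1 \]
lie in $[m,M-1]$. Outside $U\cup\phi(U)$ we have $n_h=n_g$.
So $n_h$ takes its values in $[m,M]$, and
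$n_h^{-1}(M)=E\cap\phi^{-1}(E)$.

After $j$ such steps, with $m$ and $M$ kept fixed, the value $M$ is
taken exactly on $E\cap\phi^{-1}(E)\cap\dots\cap\phi^{-j}(E)$.
Every forward orbit meets the nonempty open set $X\setminus E$, so by
compactness this intersection is empty for some $j$.
The induction hypothesis now applies.
The last assertions follow from $I(\phi)=1$ and $I(\sigma_U)=0$.
\end{proof}

The next lemma reduces commutators in $G$ to commutators of
permutations.

\begin{lem}\label{local}
Let $g\in G$ and $x\in X$, and let $\pi$ be a finitely supported
permutation of $\Z$. Let $F$ be a finite interval containing the
supports of $\pi$ and $g_x\pi g_x^{-1}$.
Then $x$ has a neighborhood $W$ such that the sets $\phi^i(W)$,
$i\in F$, are pairwise disjoint and
\[ [g,\pi_U] \ = \ [g_x,\pi]_U \ \in \ A
\quad\text{for every clopen }U\subset W. \]
\end{lem}
\begin{proof}
Take $W$ so small that these translates are disjoint and
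$g_y(i)=g_x(i)$ for all $y\in W$ and $i\in F$.
Then $g$ sends $\phi^i(y)$ to $\phi^{g_x(i)}(y)$ for such $y$ and $i$,
whence $g\pi_Ug^{-1}=(g_x\pi g_x^{-1})_U$. This gives the equality.
As $\pi$ and $g_x\pi g_x^{-1}$ have the same cycle type, $[g_x,\pi]$
belongs to $\Alt(F)$, and \eqref{even} applies.
\end{proof}

\begin{prop}\label{comm}
We have $A=D(G_0)=D(G)$.
\end{prop}
\begin{proof}
Fix $g\in G$. By Lemma \ref{local}, both $[g,\gamma_U]$ and
$[g,\sigma_U]$ lie in $A$ for small $U$.
In view of \eqref{cut}, the first fact gives $gAg^{-1}\subset A$, so
$A$ is normal. The second then shows that $g$ commutes modulo $A$ with
every $\sigma_U$.
By Lemma \ref{sort}, $G/A$ is generated by the class of $\phi$ together
with central elements. Hence it is abelian, that is, $D(G)\subset A$.
Conversely, $\gamma_U=[\sigma_U,\sigma_{\phi^{-1}(U)}]$ gives
$A\subset D(G_0)\subset D(G)$.
\end{proof}

\begin{thm}\label{simple}
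Every nontrivial subgroup $N$ of $G$ normalized by $A$ contains $A$.
In particular, $A=D([[\phi]]_0)$ is simple.
\end{thm}
\begin{proof}
Take $g\in N\setminus\{\id\}$, and let $x\in X$ be arbitrary.
The permutation $g_x$ moves some $i\in\Z$.
Choose a $3$-cycle $\pi$ which moves $i$ and fixes $g_x(i)$, so that
$[g_x,\pi]\neq\id$.
Apply Lemma \ref{local} with an interval $F\supset\{-2,\dots,2\}$, and
let $U\subset W$ be clopen. By \eqref{even},
\[ \{\rho\in\Alt(F):\rho_U\in N\} \]
is a normal subgroup of $\Alt(F)$. It contains $[g_x,\pi]$, because
$[g,\pi_U]=g(\pi_Ug^{-1}\pi_U^{-1})\in N$.
As $\Alt(F)$ is simple, it also contains $\gamma$.
We have shown that $\gamma_U\in N$ for small $U$, and so $A\subset N$
by \eqref{cut}.
\end{proof}

\section{Signatures}
Put $K=K^0\xp/2K^0\xp$, and write $[f]$ for the class in $K$ of
$f\in C(X,\Z)$. We order each orbit by declaring $x<\phi^j(x)$ for
$j>0$.

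\begin{df}\label{sgn}
For $g\in G$, let
\[ \ell_g(x) \ = \ \#\{y:\ y>x,\ g(y)<g(x)\}
\ = \ \#\{j>0:\ g_x(j)<g_x(0)\}. \]
Only the integers $j<2\max|n_g|$ can contribute, so
$\ell_g\in C(X,\Z)$. The signature of $g$ is
$\sgn(g)=[\ell_g]\in K$.
\end{df}

\begin{lem}\label{step}
For $g\in G$ we have $\sgn(g\sigma_U)=\sgn(g)+[1_U]$.
\end{lem}
\begin{proof}
Write $s=\sigma_U$ and $f=\ell_{gs}-\ell_g$. By definition,
\[ \ell_{gs}(s(x)) \ = \ \#\{y:\ s(y)>s(x),\ g(y)<g(x)\}. \]
The conditions $s(y)>s(x)$ and $y>x$ are equivalent, except when
$\{x,y\}=\{u,\phi(u)\}$ with $u\in U$.
Each such pair is counted once by one of $\ell_g$ and $\ell_{gs}$, and
not by the other.
Hence $f$ vanishes outside $U\cup\phi(U)$, and $f+f\circ\phi=\pm1$ at
each point of $U$. It follows that
\[ [f] \ = \ [1_Uf]+[1_{\phi(U)}f] \ = \ [1_U(f+f\circ\phi)]
\ = \ [1_U]. \qedhere \]
\end{proof}

\begin{thm}\label{abel}
The signature is a homomorphism on $G_0$, and it induces an isomorphism
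$G_0/D(G_0)\cong K$. Moreover, $G/D(G)\cong\Z\oplus K$.
\end{thm}
\begin{proof}
Lemma \ref{step} gives
$\sgn(\sigma_{U_1}\cdots\sigma_{U_r})=[1_{U_1}]+\dots+[1_{U_r}]$.
By Lemma \ref{sort}, $\sgn$ is therefore a homomorphism on $G_0$.
It factors through $G_0/D(G_0)=G_0/A$.

Let us construct the inverse.
Any $f\in C(X,\Z)$ has the form $\sum a_i1_{U_i}$, where the $U_i$ form
a clopen partition of $X$ and $U_i\cap\phi(U_i)=\emptyset$. Put
\[ \theta(f) \ = \ \prod_i\sigma_{U_i}^{a_i}A \ \in \ G_0/A. \]
Passing to common refinements and using \eqref{cut}, we see that
$\theta$ is a well-defined homomorphism.
It kills $2f$, because $\sigma_U^2=\id$. It kills $f-f\circ\phi^{-1}$,
because $\sigma_{\phi(U)}=\phi\sigma_U\phi^{-1}$ and $G/A$ is abelian.
Thus $\theta$ is defined on $K$.
The maps $\theta$ and $\sgn$ interchange the generators $[1_U]$ of $K$
and $\sigma_UA$ of $G_0/A$, so they are inverse to each other.

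Finally, $G/A$ is an abelian group which $I$ maps onto $\Z$ with kernel
$G_0/A$. This gives the last assertion.
\end{proof}
The signature of \cite{M} also sends $\sigma_U$ to $[1_U]$, and so the
two signatures coincide on $G_0$.
Theorems \ref{simple} and \ref{abel} describe all the normal subgroups.

\begin{cor}
The nontrivial normal subgroups of $[[\phi]]$ are the inverse images of
the subgroups of $\Z\oplus K$, and those of $[[\phi]]_0$ are the
inverse images of the subgroups of $K$.
In particular, $[[\phi]]_0$ is simple exactly when $K^0\xp$ is
$2$-divisible.
\end{cor}

\section{Finite generatedness}
The next two lemmas come from \cite[Lemma 5.3 and Theorem 5.4]{M}, and
we prove both. The induction on centered cylinders in Theorem \ref{fg}
is, to our recollection, the one used in \cite[Section 3.2]{C}.

\begin{lem}\label{glue}
Let $U$ and $V$ be clopen sets such that the five sets $\phi^{-1}(U)$,
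$U$, $\phi(U)\cup\phi^{-1}(V)$, $V$, $\phi(V)$ are pairwise disjoint.
Then $[\gamma_V,\gamma_U^{-1}]=\gamma_W$ for
$W=\phi(U)\cap\phi^{-1}(V)$.
\end{lem}
\begin{proof}
The sets $\phi^i(W)$, $|i|\leq2$, are pairwise disjoint. On their union
$\gamma_U$ and $\gamma_V$ act as $(-2,-1,0)_W$ and $(0,1,2)_W$.
Outside this union their supports are disjoint.
It remains to note that $[(0,1,2),(-2,-1,0)^{-1}]=(-1,0,1)$.
\end{proof}

\begin{lem}\label{code}
If $A$ is contained in a finitely generated subgroup of $G$, then $\xp$
is conjugate to a subshift.
\end{lem}
\begin{proof}
Let $g_1,\dots,g_m$ generate such a subgroup.
The function $c=(n_{g_1},\dots,n_{g_m})$ is continuous and has finite
image. It is enough to show that the coding
$x\mapsto(c(\phi^i(x)))_{i\in\Z}$ is injective.
If $x$ and $y$ have the same code, the homomorphisms $g\mapsto g_x$ and
$g\mapsto g_y$ agree on $g_1,\dots,g_m$, and hence on $A$.
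Thus $n_g(x)=n_g(y)$ for all $g\in A$.
For $g=\gamma_U$ we have $n_g^{-1}(-2)=\phi(U)$, and these sets
separate the points of $X$. So $x=y$.
\end{proof}

\begin{thm}\label{fg}
The group $A=D([[\phi]]_0)$ is finitely generated if and only if $\xp$
is conjugate to a subshift.
\end{thm}
\begin{proof}
One direction is Lemma \ref{code}.
For the other, let $X$ be a subshift, with $\phi(x)_i=x_{i+1}$.
Since $X$ is compact and has no periodic points, after taking
sufficiently long blocks as new letters we may assume that any five
consecutive letters of any $x\in X$ are distinct. Put
\[ C_n(x) \ = \ \{y\in X:\ y_i=x_i\text{ for }|i|\leq n\}. \]
For $n\geq1$, apply Lemma \ref{glue} to $U=C_n(\phi^{-1}(x))$ and
$V=C_n(\phi(x))$. Its five sets are disjoint, because the zeroth
coordinate equals $x_{-2},x_{-1},x_0,x_1,x_2$ on them, respectively.
Also $\phi(U)\cap\phi^{-1}(V)=C_{n+1}(x)$. We obtain
\[ \gamma_{C_{n+1}(x)} \ = \
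[\gamma_{C_n(\phi(x))},\gamma_{C_n(\phi^{-1}(x))}^{-1}]. \]
By induction, every $\gamma_{C_n(x)}$ with $n\geq1$ lies in the group
generated by the finitely many elements $\gamma_{C_1(y)}$, $y\in X$.
Each clopen set is a finite disjoint union of such cylinders, so this
group is $A$ by \eqref{cut}.
\end{proof}

\begin{cor}
The following conditions are equivalent.
\begin{enumerate}
\item $\xp$ is conjugate to a subshift and $K$ is finite.
\item The group $[[\phi]]_0$ is finitely generated.
\item The group $[[\phi]]$ is finitely generated.
\end{enumerate}
\end{cor}
\begin{proof}
The first condition implies the second by Theorems \ref{abel} and
\ref{fg}, and the second implies the third since $G/G_0\cong\Z$.
If $G$ is finitely generated, then $\xp$ is conjugate to a subshift by
Lemma \ref{code}. Its quotient $K$ is a finitely generated abelian
group killed by $2$, and so is finite.
\end{proof}

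We close with \cite[Theorem 5.7 and Corollary 5.8]{M}.
The idea of deducing them from approximation by finite groups is due to
Grigorchuk and Medynets \cite{GM}; see also \cite[Section 3.4]{C}.

\begin{thm}
No group $H$ with $A\subset H\subset G$ is finitely presented.
\end{thm}
\begin{proof}
Suppose otherwise, and fix some $\gamma_U\neq\id$ and a point $x\in U$.
Then $H$ has a monoid presentation on a finite symmetric set
$S\ni\gamma_U$, with relations $w=1$ for words $w$ of length at most
some $L$. Put $R=L\max_{s\in S}\max|n_s|$.
As the forward orbit of $x$ is dense, there is $p>R$ such that
$n_s(\phi^{i+p}(x))=n_s(\phi^i(x))$ for all $s\in S$ and $|i|\leq R$.
Define $\bar s:\Z/p\Z\to\Z/p\Z$ by
\[ \bar s(i+p\Z) \ = \ s_x(i)+p\Z\qquad(0\leq i<p). \]
By the choice of $p$, this formula remains valid for $-R\leq i<p+R$.
Starting from a point of $[0,p)$, a word of length at most $L$ in the
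$s_x$ never leaves this range.
Hence the maps $\bar s$ satisfy the relations, and define a
homomorphism $H\to\Sym(\Z/p\Z)$.
Its kernel is nontrivial, since $A$ is infinite by \eqref{even}.
By Theorem \ref{simple} the kernel contains $\gamma_U$.
But the image of $\gamma_U$ sends $0$ to $1$, a contradiction.
\end{proof}

\end{document}
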